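\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fin}{f_{\mathrm{in}}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A short proof of local existence for hard potentials]{A short proof of local existence for the Landau equation with hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

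\begin{abstract}
We give a short proof of Chaturvedi's local existence and uniqueness theorem for the inhomogeneous Landau equation with $\gamma\in[0,1]$. The data are large, may contain vacuum, and lie in an exponentially weighted Sobolev space of order ten.

We keep the original weights, but use the degenerate dissipation instead of discarding it. Two pointwise inequalities for the diffusion matrix then show that the weighted energy does not increase. The solution is obtained in a single passage to the limit, with no boundary terms and no contraction argument. The extra loss of weight previously imposed at $\gamma=1$ is not needed.
\end{abstract}

\maketitle

\section{Introduction}
The Landau equation for a density $f(t,x,v)\ge0$, with $t\ge 0$ and $x,v\in\R^3$, can be written as
\begin{equation}\label{e.landau}
\p_tf+v\cdot\nabla_xf=\bar a_{ij}[f]\,\p^2_{v_iv_j}f-\bar c[f]\,f,\qquad f|_{t=0}=\fin .
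\end{equation}
Repeated indices are summed, and, with convolution in $v$,
\[
a(z)=|z|^\gamma\big(|z|^2I-z\otimes z\big),\qquad \bar a[f]=a*f,\qquad \bar c[f]=(\p^2_{ij}a_{ij})*f .
\]
Fix $\delta\ge0$ once and for all. For a multi-index $\mu=(\alpha,\beta)$ put $\p^\mu=\p_x^\alpha\p_v^\beta$ and
\[
\omega_\mu=20-(\tfrac32+\delta)|\alpha|-(\tfrac12+\delta)|\beta| .
\]

\begin{theorem}\label{t.main}
Let $\gamma\in[0,1]$ and $d_0,M_0>0$. Suppose that $\fin\ge0$ and
\[
\sum_{|\mu|\le10}\norm{\jv^{\omega_\mu}\p^\mu(e^{d_0\jv}\fin)}^2_{L^2(\R^6)}\le M_0 .
\]
There is $\kappa>0$, depending only on $\gamma,d_0,M_0$ and the fixed number $\delta$, such that the following hold with $T=d_0/(2\kappa)$.
\begin{enumerate}
\item[(i)] Problem \eqref{e.landau} has a non-negative classical solution $f$ on $[0,T]$, and
\[
g:=e^{(d_0-\kappa t)\jv}f\in E_T\cap C^0([0,T];Y_{x,v}).
\]
\item[(ii)] Let $\tilde f$ be a solution of \eqref{e.landau}, of any sign, with $e^{\rho\jv}\tilde f\in L^\infty([0,T);H^4(\R^6))$ for some $\rho>0$. Then $\tilde f=f$. In particular, $g$ is unique in $\tilde E^4_T\cap C^0([0,T);\tilde Y^4_{x,v})$.
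\end{enumerate}
\end{theorem}

The spaces are recalled in Section~\ref{s.notation}. Taking $\delta=0$ for $\gamma<1$ and $\delta=\eta>0$ for $\gamma=1$ gives Chaturvedi's theorem \cite[Theorem~1.1]{Ch}. The statement above also allows $\delta=0$ at $\gamma=1$, and its uniqueness class is larger. Our purpose, however, is the proof. Beyond basic facts about Sobolev spaces, it quotes only the solvability of linear uniformly parabolic equations with smooth bounded coefficients and Friedrichs' commutator lemma.

\subsection{Related works}\

\textbf{Local existence.} Weights that weaken in time were used for the Boltzmann equation by Alexandre--Morimoto--Ukai--Xu--Yang \cite{AMUXY}, and for the Landau equation with soft potentials by Henderson--Snelson--Tarfulea \cite{HST}. The closest work to ours is \cite{Ch}. From it we take the weight $e^{(d_0-\kappa t)\jv}$, the exponents $\omega_\mu$ (inspired there by Luk \cite{Luk}), and the way these exponents pay for derivatives of the coefficients.

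\textbf{Later work on hard potentials.} Snelson--Taylor \cite{ST} treat rough data, using the theorem of \cite{Ch} to build their approximations. Li--Li--Xu \cite{LLX} treat polynomially decaying data for the Boltzmann equation by hypoelliptic estimates, and remark that their result extends to the Landau equation. They work on the torus and need a positive lower bound on the mass density. We know of no earlier proof of Chaturvedi's theorem other than the original one.

\textbf{Borrowed tools.} The computation in Lemma~\ref{l.weight} is the one behind the moment estimates of Desvillettes--Villani \cite{DV}. Related sign conditions enter the weighted $L^2$ estimates of \cite{CTW,Ch}. Lemma~\ref{l.root} is a weighted version of the theorem of Freidlin \cite{Fre} and Phillips--Sarason \cite{PS} on Lipschitz square roots, with the usual proof through Glaeser's inequality; see \cite[\S5.2]{SV}. Absorbing a commutator into a degenerate dissipation is an idea of Oleinik \cite{OR}. The time delay in Section~\ref{s.final} is Tonelli's device from ordinary differential equations, and the mollification there is in the spirit of Le Bris--Lions \cite{LL}. Our contribution is to show that these tools replace most of the argument in \cite{Ch}.

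\subsection{Paper organization}
Section~\ref{s.strategy} explains the argument and Section~\ref{s.notation} fixes notation. The linear estimate is stated in Section~\ref{s.setup}. Its ingredients are proved in Sections~\ref{s.coeff} and~\ref{s.errors}. Section~\ref{s.final} completes its proof and deduces Theorem~\ref{t.main}.

\section{The moment loss and the strategy of the proof}\label{s.strategy}
The time derivative of $e^{(d_0-\kappa t)\jv}$ pays for one power of $\jv$ in an energy estimate, whereas $\bar a$ can grow like $\jv^3$. If at least two derivatives fall on $\bar a$, the exponents $\omega_\mu$ make up the difference. The delicate terms are those with at most one derivative on $\bar a$.

In \cite{Ch} the equation is conjugated by the exponential and then differentiated. The delicate terms are integrated by parts against nested cut-offs on a bounded domain. This leaves sixteen families of bulk and boundary errors. An induction removes the boundary errors, a limit solves the linear problem, and a contraction in a second hierarchy of norms solves the nonlinear one.

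We differentiate the equation for $f$ itself and leave the weight in the measure. The term with no derivative on $\bar a$ is controlled by an explicit identity for radial weights. For the term with one derivative we write $\bar a=\sigma^2$, so that $\p\bar a=(\p\sigma)\sigma+\sigma\,\p\sigma$. The factor $\sigma$ is exactly what the dissipation controls, and $\p\sigma$ can be bounded, even near vacuum, because $\bar a\ge0$. Thus no commutator has to be integrated by parts.

Both arguments survive when $a$ is multiplied by a Gaussian. We can therefore approximate on the whole space, by equations with bounded diffusion coefficients. A small time delay in the coefficients makes these equations linear, and all the regularizations are removed at once.

\section{Notation and spaces}\label{s.notation}
We write $\jv=(1+|v|^2)^{1/2}$, and $\norm\cdot$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R^6)$. Constants $C$, and those implicit in $\lesssim$ and $\approx$, depend only on $\gamma,d_0,\delta$. Constants $K$ may also depend on the solutions and cut-offs under discussion, but never on a regularization parameter. We often use Sobolev's inequality in the form
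\begin{equation}\label{e.sob}
\norm u_{L^\infty_xL^2_v}\lesssim\sum_{|\alpha|\le2}\norm{\p_x^\alpha u}.
\end{equation}

\textbf{Spaces.} As in \cite{Ch},
\[
\norm g^2_{Y_{x,v}}=\sum_{|\mu|\le10}\norm{\jv^{\omega_\mu}\p^\mu g}^2,
\]
and $E_T$ consists of the $g$ such that, for all $|\mu|\le10$,
\[
\jv^{\omega_\mu}\p^\mu g\in L^\infty([0,T);L^2),\qquad \jv^{\omega_\mu+1/2}\p^\mu g\in L^2([0,T);L^2).
\]
The spaces $\tilde Y^4_{x,v}$ and $\tilde E^4_T$ are defined in the same way, with $|\mu|\le4$ and with $\omega_\mu-10$ in place of $\omega_\mu$. Let $g=e^{d\jv}f$ with $0\le d\le d_0$. Since $|\p_v^\beta e^{\pm d\jv}|\lesssim e^{\pm d\jv}$ and removing a derivative increases $\omega_\mu$, Leibniz' rule gives, pointwise,
\begin{equation}\label{e.equiv}
\sum_{|\mu|\le10}\jv^{2\omega_\mu}|\p^\mu g|^2\approx\sum_{|\mu|\le10}\jv^{2\omega_\mu}e^{2d\jv}|\p^\mu f|^2 .
\end{equation}

\textbf{Weights.} By a \emph{weight} we mean a function
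\begin{equation}\label{e.weight}
w(t,v)=\frac{\jv}{R+\jv}\,\jv^\omega e^{d(t)\jv},
\end{equation}
where $R\ge0$, $|\omega|\le20+10\delta$, $0\le d(t)\le d_0$ and $d'=-\kappa$. The first factor serves only to control large velocities in Subsection~\ref{ss.cont}, and $R=0$ unless we say otherwise.

Let $w_\mu$ be the weight with $\omega=\omega_\mu$ and $d(t)=d_0-\kappa t$. For $\mu=(\alpha,\beta)$ write $|\mu|_x=|\alpha|$ and $|\mu|_v=|\beta|$, and put $q=\frac12+\delta$. Then, for every $R$,
\begin{equation}\label{e.ratio}
w_\mu=\jv^{|\lambda|_x-|\mu|_x-q(|\mu|-|\lambda|)}\,w_\lambda .
\end{equation}

\section{Setting up the energy estimate}\label{s.setup}
For $\eps\in[0,1]$ and a function $h(t,x,v)$, define
\[
a^\eps(z)=e^{-\eps|z|^2}a(z),\qquad A=\eps I+a^\eps*h,\qquad c=\p^2_{v_iv_j}A_{ij},
\]
\[
Pu=P_\eps[h]u=\p_tu+v\cdot\nabla_xu-\eps\Delta_xu-A_{ij}\p^2_{v_iv_j}u+cu .
\]
The Landau equation is $P_0[f]f=0$. Our hypothesis on $h$ is that, for some $M\ge1$ and at all times considered,
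\begin{equation}\label{e.H}\tag{H}
h\ge0,\qquad\norm{\jv^5\p^\nu h(t)}\le M\quad\text{for }|\nu|\le10 .
\end{equation}
Then $A\ge0$, and we let $\sigma$ be its non-negative symmetric square root. For a function $F$ set
\[
\cE=\sum_{|\mu|\le10}\norm{w_\mu\p^\mu F}^2,\quad
\cX=\sum_{|\mu|\le10}\norm{\jv^{\frac12}w_\mu\p^\mu F}^2,\quad
\cD=\sum_{|\mu|\le10}\norm{w_\mu\,\sigma\nabla_v\p^\mu F}^2 .
\]
Call $F$ \emph{regular} on a compact time interval $\mathcal I$ if $e^{k\jap{(x,v)}}F\in C^1(\mathcal I;H^k(\R^6))$ for every $k\in\mathbb N$. The main estimate is the following.

\begin{proposition}\label{p.energy}
There is a constant $C_*=C_*(\gamma,d_0,\delta)$ with the following property. Let $\kappa=C_*M$, $\eps\in(0,1]$ and $0<t\le d_0/(2\kappa)$. Suppose that on $[0,t]$ the function $h$ satisfies \eqref{e.H} and $F$ is a regular solution of $P_\eps[h]F=0$. Then, for every $R\ge0$,
\begin{equation}\label{e.energy}
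\cE(t)+\int_0^t(\cX+\cD)\,ds\le\cE(0).
\end{equation}
\end{proposition}

The proof is completed in Section~\ref{s.final}. Regular solutions are supplied by classical theory.

\begin{lemma}\label{l.linear}
Let $\eps>0$ and let $h\ge0$ be regular on $\mathcal I=[t_0,t_1]$. For every regular $F_0(x,v)\ge0$, the equation $P_\eps[h]F=0$ has a regular solution $F\ge0$ on $\mathcal I$ with $F(t_0)=F_0$.
\end{lemma}

\begin{proof}
We use the following standard fact \cite{Fri,Kr}. Consider a linear, second-order, uniformly parabolic equation on $\mathcal I\times\R^n$ whose coefficients, together with all their spatial derivatives, are bounded and uniformly Lipschitz in time. For data in $\bigcap_kH^k$ it has a unique solution in $\bigcap_kC^1(\mathcal I;H^k)$, and this solution is non-negative if the data are.

In the variables $(y,v)=(x-tv,v)$ the transport term disappears, and $\nabla_v$ becomes $\nabla_v-t\nabla_y$. Since $A\ge\eps I$ and both $a^\eps$ and $h$ decay rapidly, our equation is then of this type. It remains so after conjugation by $e^{k\jap{(y,v)}}$, so by uniqueness the solution is regular. The change of variables preserves regularity.
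\end{proof}

Now let $h$ satisfy \eqref{e.H}, let $\eps\in[0,1]$, and let $w$ be a weight. Multiply $Pu$ by $w^2u$, use $u\,\p^2_{ij}u=\frac12\p^2_{ij}(u^2)-\p_iu\,\p_ju$, and integrate by parts. This gives
\begin{equation}\label{e.identity}
\begin{split}
\frac12\frac d{dt}\norm{wu}^2&+\kappa\norm{\jv^{\frac12}wu}^2+\norm{w\sigma\nabla_vu}^2+\eps\norm{w\nabla_xu}^2\\
&=\iint\Big(\frac12\p^2_{v_iv_j}(w^2A_{ij})-cw^2\Big)u^2\,dv\,dx+(wPu,wu).
\end{split}
\end{equation}
The coefficients grow polynomially (Lemma~\ref{l.size}). Hence \eqref{e.identity} holds for a.e.\ $t$ as soon as $\jv^kw\,\p_tu$ and $\jv^kw\,\p^\mu u$, $|\mu|\le2$, belong to $L^\infty_tL^2$ for every $k$.

We shall take $u=\p^\mu F$ with $PF=0$. In that case
\begin{equation}\label{e.comm}
P\p^\mu F=[v\cdot\nabla_x,\p^\mu]F+\sum_{0\ne\nu\le\mu}\binom\mu\nu\Big(\p^\nu A_{ij}\,\p^2_{v_iv_j}\p^{\mu-\nu}F-\p^\nu c\;\p^{\mu-\nu}F\Big).
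\end{equation}

\section{Bounds on the coefficients}\label{s.coeff}
Throughout this section $\eps\in[0,1]$ and $h$ satisfies \eqref{e.H}. Put
\[
m_k(t,x)=\sum_{|\nu|\le k}\norm{\jv^5\p^\nu h(t,x,\cdot)}_{L^2_v}.
\]
By \eqref{e.sob},
\begin{equation}\label{e.m}
\norm{m_8}_{L^\infty_x}+\norm{m_{10}}_{L^2_x}\lesssim M .
\end{equation}

\begin{lemma}\label{l.size}
For $|\nu|\le10$,
\begin{equation}\label{e.size}
|\p^\nu(a^\eps*h)|\lesssim\jv^{3-\min(|\nu|_v,2)}\,m_{|\nu|},\qquad|\p^\nu c|\lesssim\jv\,m_{|\nu|}.
\end{equation}
These bounds require only that $m_{|\nu|}$ be finite, and not \eqref{e.H}. In particular,
\begin{equation}\label{e.two}
|\p^\nu A|\lesssim\jv^{1+|\nu|_x}\,m_{|\nu|}\qquad\text{if }|\nu|\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $a$ is homogeneous of degree $2+\gamma$ and smooth away from $0$. Also $|\nabla^je^{-\eps|z|^2}|\lesssim|z|^{-j}$ for $j\le 2$, uniformly in $\eps$. Hence $a^\eps\in W^{2,\infty}_{\rm loc}$, and
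\begin{equation}\label{e.kernel}
|\nabla^ja^\eps(v-v_*)|\lesssim|v-v_*|^{2+\gamma-j}\le(\jv\jap{v_*})^{3-j},\qquad j=0,1,2 .
\end{equation}
Put $\min(|\nu|_v,2)$ velocity derivatives on the kernel (two in the case of $c$) and the others on $h$. Then use $\int\jv^3|u|\,dv\lesssim\norm{\jv^5u}_{L^2_v}$.
\end{proof}

The next lemma bounds the integral in \eqref{e.identity}. Only an upper bound is needed.

\begin{lemma}\label{l.weight}
Every weight satisfies $\p^2_{v_iv_j}(w^2A_{ij})\le CM\jv w^2$.
\end{lemma}

\begin{proof}
Regard $W=w^2$ as a function of $r=\jv$. Since
\[
\frac{W'}{2W}=d+\frac{\omega+1}r-\frac1{R+r},\qquad 0\le d\le d_0,
\]
we have $-CW/r\le W'\le CW$ and $|W''|\le CW$. Now $\nabla_vW=pv$ and $\nabla_v^2W=pI+\tilde p\,v\otimes v$, where $p=W'/r$ and $\tilde p=p'/r$ satisfy
\[
-CW\jv^{-2}\le p\le CW,\qquad|\tilde p|\le CW\jv^{-2}.
\]
In particular $\eps\Delta_vW\le CW$. Let $z=v-v_*$ and $\psi=|z|^\gamma e^{-\eps|z|^2}$. Then
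\[
a^\eps_{ii}(z)=2\psi|z|^2,\qquad\p_ia^\eps_{ij}(z)=-2\psi z_j,\qquad a^\eps_{ij}(z)v_iv_j=\psi|v\times v_*|^2 .
\]
As $|z|^2-2z\cdot v=|v_*|^2-|v|^2$, it follows that
\[
\p^2_{v_iv_j}\big(Wa^\eps_{ij}(v-v_*)\big)=W\,\p^2_{ij}a^\eps_{ij}(z)+\psi\Big[2p\,\big(|v_*|^2-|v|^2\big)+\tilde p\,|v\times v_*|^2\Big].
\]
The bracket is at most $CW\jap{v_*}^2$, and $0\le\psi\le\jv\jap{v_*}$. With \eqref{e.kernel}, the right side is therefore at most $CW\jv\jap{v_*}^3$. Integrate against $h(v_*)\ge0$ and use \eqref{e.m}.
\end{proof}

\begin{lemma}\label{l.root}
If $\eps>0$ and $|\nu|=1$, then $|\p^\nu\sigma|\lesssim M^{1/2}\jv^{\frac12+|\nu|_x}$.
\end{lemma}

\begin{proof}
The matrix $A$ is positive definite and $C^2$ in $(x,v)$, so $\sigma$ is $C^2$ as well. Fix $(t,x,v)$, and denote $\p^\nu$ by a prime. Put $\ell=\jv^{|\nu|_v}$ and $\Lambda=CM\jv^3\ell^{-2}$. For $0\ne\xi\in\R^3$ consider
\[
\phi(s)=\xi\cdot A\big(t,(x,v)+s\nu\big)\xi\ge0 .
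\]
If $C$ is large, \eqref{e.size} and \eqref{e.m} give $\phi(0)\le\Lambda\ell^2|\xi|^2$, and $|\phi''|\le\Lambda|\xi|^2$ on $[-\ell,\ell]$. On this interval, therefore,
\[
0\le\phi(0)+s\phi'(0)+\Lambda|\xi|^2s^2 .
\]
Since $\phi(0)=|\sigma\xi|^2$, we may take $s=\pm\Lambda^{-1/2}|\sigma\xi|/|\xi|$. We obtain
\[
|\xi\cdot A'\xi|\le2\Lambda^{1/2}|\xi|\,|\sigma\xi| .
\]
Let $\xi_1,\xi_2,\xi_3$ be orthonormal eigenvectors of $\sigma(t,x,v)$, with eigenvalues $s_1,s_2,s_3>0$. Polarizing with $\xi=\xi_i\pm\xi_j$ gives $|\xi_i\cdot A'\xi_j|\le2\Lambda^{1/2}(s_i+s_j)$. On the other hand $A'=\sigma'\sigma+\sigma\sigma'$, so for each $i,j$ (no summation)
\[
\xi_i\cdot A'\xi_j=(s_i+s_j)\,\xi_i\cdot\sigma'\xi_j .
\]
Hence $|\sigma'|\lesssim\Lambda^{1/2}$, which is the claim.
\end{proof}

\section{The error terms}\label{s.errors}
\begin{lemma}\label{l.errors}
In the setting of Proposition~\ref{p.energy}, and whatever the value of $\kappa>0$,
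\[
\norm{\jv^{-\frac12}w_\mu P\p^\mu F}\lesssim M\cX^{1/2}+M^{1/2}\cD^{1/2}\qquad\text{for }|\mu|\le10 .
\]
\end{lemma}

\begin{proof}
We go through the terms of \eqref{e.comm}, comparing weights by \eqref{e.ratio}.

\emph{Case 1: transport.} The commutator is a sum of terms $-\p^\lambda F$ with $|\lambda|=|\mu|$ and $|\lambda|_x=|\mu|_x+1$. Here $w_\mu=\jv w_\lambda$, so the contribution is at most $C\cX^{1/2}$.

\emph{Case 2: exactly one derivative on $A$.} For $|\nu|=1$ and $u=\p^{\mu-\nu}F$,
\[
\p^\nu A_{ij}\,\p^2_{v_iv_j}u=2\,\p^\nu\sigma_{jk}\,\big(\sigma\nabla_v\p_{v_j}u\big)_k .
\]
We have $\p_{v_j}u=\p^\lambda F$ with $|\lambda|=|\mu|$ and $w_\mu=\jv^{-|\nu|_x}w_\lambda$. By Lemma~\ref{l.root} the contribution is at most $CM^{1/2}\cD^{1/2}$.

\emph{Case 3: all other terms.} By \eqref{e.size} and \eqref{e.two}, each has the form $b\,\p^\lambda F$ with
\[
|b|\lesssim\jv^{1+|\nu|_x}m_{|\nu|},\qquad|\lambda|_x=|\mu|_x-|\nu|_x,\qquad n:=|\mu|-|\lambda|\ge\max(|\nu|-2,0).
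\]
Consequently
\[
\jv^{-\frac12}w_\mu|b\,\p^\lambda F|\lesssim m_{|\nu|}\cdot\jv^{\frac12-qn}w_\lambda|\p^\lambda F| .
\]
If $|\nu|\le8$, take the first factor in $L^\infty_x$ and the second in $L^2$. If $|\nu|\ge9$, take the first in $L^2_x$ and the second in $L^\infty_xL^2_v$, and use \eqref{e.sob}. The two extra derivatives are affordable: $|\lambda|\le3$ and $qn\ge7q\ge2(1+q)$, so $\jv^{-qn}w_\lambda\le w_{\lambda+(\alpha,0)}$ for $|\alpha|\le2$. In both cases \eqref{e.m} bounds the contribution by $CM\cX^{1/2}$.
\end{proof}

\section{Completing the proof}\label{s.final}
By Lemma~\ref{l.weight} and the bound $|c|\lesssim M\jv$, identity \eqref{e.identity} implies, for every weight and every $\eps\in[0,1]$,
\begin{equation}\label{e.basic}
\frac12\frac d{dt}\norm{wu}^2+(\kappa-C_0M)\norm{\jv^{\frac12}wu}^2+\norm{w\sigma\nabla_vu}^2\le(wPu,wu).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p.energy}]
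Apply \eqref{e.basic} with $u=\p^\mu F$ and $w=w_\mu$, and sum over $\mu$. Lemma~\ref{l.errors} gives
\[
\tfrac12\cE'+(\kappa-C_0M)\cX+\cD\le C\cX^{1/2}\big(M\cX^{1/2}+M^{1/2}\cD^{1/2}\big)\le C_1M\cX+\tfrac12\cD .
\]
The constants do not depend on $\kappa$, $\eps$ or $R$. Take $C_*=C_0+C_1+1$.
\end{proof}

We now prove Theorem~\ref{t.main}.

\subsection{Existence}
Cutting off and mollifying $\fin$, choose $0\le\fin^\eps\in C_c^\infty(\R^6)$ such that $w_\mu(0)\p^\mu(\fin^\eps-\fin)\to0$ in $L^2$ for $|\mu|\le10$ as $\eps\to0$. By \eqref{e.equiv} we may assume that these data satisfy $\cE(0)\le C_2M_0$. Moreover $\jv^5\le C_3w_\mu$ as long as $d(t)\ge d_0/2$. Set
\[
M=1+C_3(C_2M_0)^{1/2},\qquad\kappa=C_*M,\qquad T=d_0/(2\kappa).
\]
With this choice, a non-negative function satisfies \eqref{e.H} at any time $t\le T$ at which $\cE(t)\le C_2M_0$.

For $\eps\in(0,1]$ consider the delayed problem
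\begin{equation}\label{e.delay}
P_\eps[h_\eps]F_\eps=0,\qquad h_\eps(t)=F_\eps\big(\max(t-\eps,0)\big),\qquad F_\eps(0)=\fin^\eps .
\end{equation}
We solve it in steps of length $\eps$. At each step $h_\eps$ is already known, is regular on that step, and satisfies \eqref{e.H}. Lemma~\ref{l.linear} extends $F_\eps\ge0$ over the step; the time derivatives match at the junction by the equation. Proposition~\ref{p.energy} then gives $\cE\le C_2M_0$, which is \eqref{e.H} for the next step. So $F_\eps$ exists on $[0,T]$ and satisfies \eqref{e.energy} there.

In particular $e^{d_0\jv/4}F_\eps$ is bounded in $L^\infty([0,T];H^{10})$. By \eqref{e.delay} and \eqref{e.size}, $\p_tF_\eps$ is bounded in $L^\infty([0,T];L^2)$. The Rellich and Arzel\`a--Ascoli theorems and interpolation give a sequence $\eps\to0$ along which
\[
F_\eps\to f\quad\text{and}\quad h_\eps\to f\qquad\text{in }C^0([0,T];H^9_{\rm loc}).
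\]
By Sobolev embedding, the $(x,v)$-derivatives of order at most two converge locally uniformly and are bounded by $Ke^{-d_0\jv/4}$. Hence the matrices $A_\eps=\eps I+a^\eps*h_\eps$ converge to $\bar a[f]$ locally uniformly, together with their $(x,v)$-derivatives of order at most two. Therefore $f\ge0$ is a classical solution of \eqref{e.landau}.

Furthermore, $F_\eps(t)\rightharpoonup f(t)$ in $H^{10}$ for every $t$, and $f$ is weakly continuous with values in $H^{10}$. By lower semicontinuity, $f$ satisfies \eqref{e.H} and
\begin{equation}\label{e.limit}
\cE(t)+\int_0^t\cX\,ds\le\cE(0)\qquad\text{for }F=f,\quad 0\le t\le T,\quad R\ge0 .
\end{equation}
With $R=0$ and \eqref{e.equiv}, this shows that $g\in E_T$.

\subsection{Continuity in time}\label{ss.cont}
As $R\to\infty$, the right side of \eqref{e.limit} tends to $0$ by dominated convergence. The first factor in \eqref{e.weight} is at least $\frac12$ where $\jv\ge R$. By \eqref{e.equiv}, the contribution of this region to $\norm{g(t)}_{Y_{x,v}}$ thus tends to $0$ uniformly in $t$. It remains to prove that
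\[
U=\chi(v)\,\p^\mu f\in C^0([0,T];L^2)\qquad\text{for }\chi\in C_c^\infty(\R^3),\ |\mu|\le10 .
\]
Since $U$ is weakly continuous, it is enough to show that $\norm{U(t)}$ is continuous.

Put $U_\eps=\chi\p^\mu F_\eps$ and $\sigma_\eps=A_\eps^{1/2}$. We have the product rule
\[
P(\chi u)=\chi Pu-2(\sigma\nabla\chi)\cdot(\sigma\nabla_vu)-(A_{ij}\p^2_{ij}\chi)\,u .
\]
Together with \eqref{e.energy} and Lemma~\ref{l.errors}, it shows that $P_\eps[h_\eps]U_\eps$ is bounded in $L^2_{t,x,v}$. By \eqref{e.energy} and Lemma~\ref{l.root}, so is $\dv_v(\sigma_\eps U_\eps)$. The matrices $\sigma_\eps$ converge locally uniformly to $\sigma=\bar a[f]^{1/2}$, which inherits their Lipschitz bounds. Passing to the limit in distributions, we find that $P_0[f]U$ and $\dv_v(\sigma U)$ lie in $L^2_{t,x,v}$. Hence so do
\[
S:=P_0[f]U-\bar c[f]U\qquad\text{and}\qquad G:=\sigma\nabla_vU=\dv_v(\sigma U)-U\dv_v\sigma ,
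\]
and
\[
\p_tU+B\cdot\nabla_{x,v}U=\dv_v(\sigma G)+S,\qquad B=\big(v,\dv_v\bar a[f]\big).
\]
Only a bounded set of velocities is involved. On it, $B$ and $\sigma$ are bounded and Lipschitz in $(x,v)$, uniformly in $t$.

Let $J$ be convolution in $(x,v)$ with an even $C_c^\infty$ mollifier at scale $\tau\le1$. Then $\norm{JU}^2$ is absolutely continuous in time, and
\[
\frac12\frac d{dt}\norm{JU}^2=(JS,JU)-\big(J(B\cdot\nabla U),JU\big)-\big(G,\sigma\nabla_vJ^2U\big).
\]
Friedrichs' lemma \cite[Lemma~17.1.5]{Ho} states that, for Lipschitz $b$ and any first derivative $\p$,
\[
\norm{J(b\,\p U)-b\,\p JU}\le K\norm{\nabla b}_{L^\infty}\norm U
\]
uniformly in $\tau$. It applies to $J^2$ as well. So, up to errors of norm at most $K\norm U$, we may replace $\sigma\nabla_vJ^2U$ by $J^2G$, and $J(B\cdot\nabla U)$ by $B\cdot\nabla JU$. Since $(B\cdot\nabla JU,JU)=-\frac12(JU\dv B,JU)$, we obtain
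\[
\Big|\norm{JU(t_2)}^2-\norm{JU(t_1)}^2\Big|\le K\int_{t_1}^{t_2}\big(\norm S^2+\norm U^2+\norm G^2\big)\,dt
\]
for all $0\le t_1\le t_2\le T$. Letting $\tau\to0$ shows that $\norm{U(t)}$ is continuous. This proves (i).

\subsection{Uniqueness}
Let $\tilde f$ be as in (ii). We may assume that $\rho\le d_0/4$, so that $f$ belongs to the same class. The difference $u=\tilde f-f$ satisfies
\[
P_0[f]u=\bar a_{ij}[u]\,\p^2_{v_iv_j}\tilde f-\bar c[u]\,\tilde f .
\]
Suppose that $u(t_0)=0$. For $t<T$ with $0\le t-t_0\le\rho/(4\kappa)$, take the weight $w=e^{(\rho/2-\kappa(t-t_0))\jv}$. Then $e^{\rho\jv/4}\le w\le e^{\rho\jv/2}$. The spare exponential decay and the equation give the integrability required for \eqref{e.identity}. By \eqref{e.size} with $\nu=0$ and by \eqref{e.sob},
\[
\norm{wP_0[f]u}\lesssim\norm{\jv^5u}\;\big\lVert\jv^3w\big(|\nabla_v^2\tilde f|+|\tilde f|\big)\big\rVert_{L^\infty_xL^2_v}\le K\norm{wu}.
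\]
Since $f$ satisfies \eqref{e.H} and $\kappa\ge C_0M$, inequality \eqref{e.basic} gives $\frac d{dt}\norm{wu}^2\le2K\norm{wu}^2$. So $u=0$ on this time interval. Starting from $t_0=0$, finitely many such intervals cover $[0,T)$.

Finally, $d_0-\kappa t\ge d_0/2$ on $[0,T]$. Hence any solution with $e^{(d_0-\kappa t)\jv}\tilde f\in\tilde E^4_T$ satisfies the hypothesis of (ii) with $\rho=d_0/4$. This completes the proof of Theorem~\ref{t.main}. \qed

\end{document}
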